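\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\MM}{{\mathcal M}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\bull}{{\scriptscriptstyle \bullet}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Gromov-Witten invariants and triples of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buch, Kresch, and Tamvakis which
matches the maps counted by a three-point Gromov-Witten invariant of a
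Grassmannian with the points of a triple intersection in a two-step flag
variety. The same argument covers the Lagrangian and orthogonal
Grassmannians. It rests on a divisibility property of Pl\"ucker
coordinates and on the dimension of a single variety, and needs neither
moduli spaces nor the splitting of vector bundles on $\bP^1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Our subject is a theorem of Buch, Kresch, and Tamvakis \cite{BKT}: the
maps counted by a three-point genus zero Gromov-Witten invariant of a
Grassmannian $X$ correspond bijectively, through their kernels and spans,
to the points where three Schubert varieties meet in a second homogeneous
space. We prove this in every degree, for ordinary, Lagrangian, and
maximal orthogonal Grassmannians.

The method is to trade a map $f\colon\bP^1\to X$ for its three values
$f(0)$, $f(1)$, $f(\infty)$. Each Pl\"ucker coordinate of $f$ is divisible
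by a monomial which can be read off from $f(0)$ and $f(\infty)$. This one
fact confines the three values to an irreducible variety $T\subset X^3$,
defined by two rank conditions. It also shows that over an open subset of
$T$ the coordinates in a suitable basis \emph{are} monomials, so that the
three values determine $f$. The dimension of $T$ is at most the
codimension of the product $\Omega$ of the three given Schubert varieties.
Hence $T$ and $\Omega$ meet only at general points of each, and both sides
of the bijection can be identified with $T\cap\Omega$.

The original proof (see also \cite{T}) applies Grothendieck's splitting
theorem twice, once for Buch's bounds on the kernel and span \cite{B} and
once for the uniqueness of a map through three points. It makes one
dimension count on all the two-step flag varieties where the kernel and
span might lie, and another on a three-step flag variety. It ends with the
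fact that a Schubert variety meets a sub-Grassmannian in a Schubert
variety. Here the splitting theorem is replaced by counting the roots of a
binary form, both dimension counts by the one for $T$, and the last fact
by two inclusions of vector spaces. The later proofs \cite{CMP,BM,BCMP}
extend the theorem to cominuscule spaces and to equivariant $K$-theory,
but they pass through moduli spaces of maps, which we do not use.

Several ideas are taken from these works. The kernel and span were
introduced in \cite{B}, and the statement of Proposition \ref{bounds} is a
weak form of Lemma 1 there. The formula (\ref{curve}) for the map through
three points, and its uniqueness in $G(d,2d)$, are in \cite{BKT}. The
variety with which we parametrize $T$ is the space $Z_d^{(3)}$ of Buch and
Mihalcea \cite{BM}, who compare it with Kontsevich's moduli space. The
induced flag behind Lemma \ref{special} appears in \cite{T}. Apart from
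standard facts about Grassmannians and their Schubert varieties, everything
needed for the bijections is proved below.

Section \ref{gkn} contains the whole argument, in type $A$. Sections
\ref{lg} and \ref{og} supply the linear algebra that carries it over to
type $C$ and to types $B$ and $D$.

\section{The Grassmannian $G(k,n)$}
\label{gkn}

\subsection{Preliminaries}

Let $E=\C^n$, where $n=k+r$ and $k,r>0$, and let $X=G(k,E)$ be the variety
of $k$-planes in $E$. A complete flag $F_\bull$ and a partition $\la$
inside the $k\times r$ rectangle determine the Schubert variety
\[
X_\la(F_\bull)=\{\,V\in X \mid \dim(V\cap F_{r+i-\la_i})\geq i
\text{ for } 1\leq i\leq k\,\},
\]
with class $\s_\la$. It is irreducible of codimension $|\la|$, and all the
functions $V\mapsto\dim(V\cap F_i)$ are constant on a dense open subset of
it, the Schubert cell \cite{F}.

We use coordinates $(s:t)$ on $\bP^1$, with $0=(1:0)$, $1=(1:1)$, and
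$\infty=(0:1)$. The degree of a morphism $f\colon\bP^1\to X$ is taken with
respect to the Pl\"ucker hyperplane class $\s_1$. So a map of degree $d$
is given by a nowhere vanishing binary form $\omega(s,t)$ of degree $d$
with values in $\bigwedge^kE$. For an $r$-plane $L\subset E$ with basis
$l_1,\dots,l_r$, put
\[
\Delta_L(s,t)=\omega(s,t)\wedge l_1\wedge\dots\wedge l_r
\ \in\ {\textstyle\bigwedge^n}E=\C .
\]
This form of degree $d$ vanishes at $p$ exactly when $f(p)\cap L\neq0$. As
$L$ runs over the coordinate $r$-planes for a basis of $E$, the $\Delta_L$
are the Pl\"ucker coordinates of $f$, up to sign.

\begin{lemma}
\label{divides}
The monomial $t^{\dim(L\cap f(0))}\,s^{\dim(L\cap f(\infty))}$ divides
$\Delta_L$.
\end{lemma}

\begin{proof}
Near $t=0$, choose a basis $v_1(t),\dots,v_k(t)$ of $f(1:t)$ which is
regular in $t$. After a constant change of basis, the first
$i=\dim(L\cap f(0))$ of these vectors lie in $L$ when $t=0$. Up to a unit,
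$\Delta_L(1,t)$ is the determinant of the images of the $v_j(t)$ in $E/L$,
and its first $i$ columns are divisible by $t$. The same argument applies
at $\infty$.
\end{proof}

Consider the closed set
\[
T_d=\{\,(U,V,W)\in X^3 \mid \dim(U\cap V\cap W)\geq k-d,\ \
\dim(U+V+W)\leq k+d\,\}.
\]

\begin{prop}
\label{bounds}
If $f$ has degree $d$, then $(f(0),f(1),f(\infty))\in T_d$.
\end{prop}

\begin{proof}
Call the three values $U$, $V$, $W$, and let $\dim(U+V+W)=k+m$. Choose $m$
vectors in $U\cup W$ which are independent modulo $V$, and a complement
$L$ of $V$ containing them. Then $\Delta_L(1,1)\neq0$, so Lemma
\ref{divides} gives
\[
m\leq\dim(L\cap U)+\dim(L\cap W)\leq d.
\]
Now apply this to the map $p\mapsto f(p)^\perp\in G(r,E^*)$, which has the
same Pl\"ucker coordinates up to order and sign. We get
$\dim(U\cap V\cap W)^\perp\leq r+d$, which is the other inequality.
\end{proof}

Let $T_d^\circ$ be the open subset of $T_d$ where $U\cap V$, $V\cap W$,
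and $U\cap W$ all have dimension exactly $k-d$. For such a triple these
three intersections coincide, and so do the three pairwise sums, which
have dimension $k+d$. Following \cite{B}, we write
$\Ker(f)=\bigcap_pf(p)$ and $\Span(f)=\sum_pf(p)$.

\begin{prop}
\label{3pts}
Each $(U,V,W)\in T_d^\circ$ equals $(f(0),f(1),f(\infty))$ for exactly one
map $f\colon\bP^1\to X$ of degree $d$. Its kernel is $A=U\cap W$ and its
span is $B=U+W$.
\end{prop}

\begin{proof}
Inside $B/A=U/A\oplus W/A$, the space $V/A$ is the graph of an
isomorphism. So there are vectors $u_1,\dots,u_d\in U$ and
$w_1,\dots,w_d\in W$, together forming a basis of $B$ modulo $A$, with
$u_i+w_i\in V$. The map
\begin{equation}
\label{curve}
f(s:t)=A+\Span\{su_1+tw_1,\dots,su_d+tw_d\}
\end{equation}
has the required degree, values, kernel, and span.

Now let $f$ be any map of degree $d$ with these three values. Take a basis
of $E$ which contains bases of $U$ and of $W$. Only $r-d$ of its members
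lie outside $U\cup W$, so $\dim(L\cap U)+\dim(L\cap W)\geq d$ for every
coordinate $r$-plane $L$. By Lemma \ref{divides},
\[
\Delta_L=c_L\,t^{\dim(L\cap U)}s^{\dim(L\cap W)}
\]
for constants $c_L$, possibly zero. Setting $s=t=1$ shows that $V$
determines the $c_L$ up to a common factor. Hence $f$ is unique.
\end{proof}

Given $A\subset B$ with $\dim A\leq k\leq\dim B$, the spaces
$A+(B\cap F_i)$ grow from $A$ to $B$ by at most one dimension at a time.
One of them, say $U_0=A+(B\cap F_j)$, is therefore a $k$-plane.

\begin{lemma}
\label{special}
If $U\neq U_0$ is a $k$-plane with $A\subset U\subset B$, then
$\dim(U\cap F_i)\leq\dim(U_0\cap F_i)$ for all $i$, with strict inequality
for $i=j$.
\end{lemma}

\begin{proof}
For $i\leq j$ we have $U\cap F_i\subset B\cap F_i=U_0\cap F_i$, and
equality for $i=j$ would give $U\supset U_0$. For $i\geq j$ we have
$U+F_i\supset A+F_i=U_0+F_i$.
\end{proof}

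General position enters only through the easy part of Kleiman's theorem
\cite{K}.

\begin{lemma}
\label{move}
Let a connected algebraic group $\Gamma$ act transitively on a variety,
and let $P$ and $Q$ be closed subsets with $\dim P<\codim Q$. Then
$P\cap gQ=\emptyset$ for general $g\in\Gamma$.
\end{lemma}

\begin{proof}
The set of $(g,q)\in\Gamma\times Q$ with $gq\in P$ has dimension at most
$\dim\Gamma+\dim P-\codim Q$, so it does not dominate $\Gamma$.
\end{proof}

\subsection{Main result for $G(k,n)$}

Let $Y_d=F(k-d,k+d;n)$ be the variety of pairs $A\subset B$ of subspaces
of $E$ of dimensions $k-d$ and $k+d$. It is empty unless
$0\leq d\leq\min(k,r)$. Put
\[
X_\la^{(d)}(F_\bull)=\{\,(A,B)\in Y_d\mid A\subset V\subset B
\text{ for some } V\in X_\la(F_\bull)\,\}.
\]
Given partitions $\la,\mu,\nu$ and flags $F_\bull,G_\bull,H_\bull$, define
\begin{align*}
\Omega&=X_\la(F_\bull)\times X_\mu(G_\bull)\times X_\nu(H_\bull)
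\ \subset\ X^3,\\
\MM&=\{\,f\colon\bP^1\to X \text{ of degree } d \mid
(f(0),f(1),f(\infty))\in\Omega\,\},\\
\II&=X^{(d)}_\la(F_\bull)\cap X^{(d)}_\mu(G_\bull)\cap
X^{(d)}_\nu(H_\bull)\ \subset\ Y_d.
\end{align*}
For $d<0$ both $\MM$ and $\II$ are empty, and for $d=0$ the maps are
constant and $Y_0=X$. We therefore take $d\geq1$ in the proofs of all
three theorems below.

\begin{thm}[\cite{BKT}]
\label{thm:a}
Suppose that $|\la|+|\mu|+|\nu|=kr+nd$ and that the three flags are
general. Then $f\mapsto(\Ker(f),\Span(f))$ is a bijection from $\MM$ onto
$\II$.
\end{thm}

\begin{proof}
Write $T=T_d$, $T^\circ=T_d^\circ$, and $N=\codim\Omega=kr+nd$. We claim
that
\begin{equation}
\label{dims}
\dim T\leq N\qquad\text{and}\qquad\dim(T\ssm T^\circ)<N.
\end{equation}
Let $a=\min(d,k)$ and $b=\min(d,r)$. The points of $T$ are obtained by
choosing $U$, then $A\subset U\subset B$ with $\dim A=k-a$ and
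$\dim B=k+b$, and then $V$ and $W$ between $A$ and $B$. So $T$ is the
image of an irreducible variety of dimension
\[
kr+a(k-a)+b(r-b)+2ab=kr+ka+rb-(a-b)^2 .
\]
If $d>\min(k,r)$, this number is less than $N$. Otherwise it equals $N$,
and $T^\circ$ is non-empty: take the two axes and the diagonal in
$B/A\cong\C^d\oplus\C^d$. This proves (\ref{dims}).

Let $\Omega^\circ\subset\Omega$ be the product of the three Schubert
cells. Apply Lemma \ref{move}, for the action of $GL(E)^3$ on $X^3$, to
the pairs $(T\ssm T^\circ,\Omega)$ and $(T,\Omega\ssm\Omega^\circ)$. For
general flags it gives
\begin{equation}
\label{key}
T\cap\Omega=T^\circ\cap\Omega^\circ .
\end{equation}
By Propositions \ref{bounds} and \ref{3pts}, evaluation at $0,1,\infty$ is
thus a bijection $\MM\to T\cap\Omega$, under which the map in the theorem
becomes
\[
T\cap\Omega\longrightarrow\II,\qquad(U,V,W)\longmapsto(U\cap W,\,U+W).
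\]

Let $(A,B)\in\II$. By definition, some $(U,V,W)\in\Omega$ has all three
members between $A$ and $B$. Any such triple lies in $T$, hence in
$T^\circ$, so these triples form the fiber over $(A,B)$. For any one of
them, Lemma \ref{special} shows that $U_0$ satisfies every Schubert
condition that $U$ does, whence $(U_0,V,W)\in T\cap\Omega$. By
(\ref{key}), $U$ and $U_0$ lie in the same Schubert cell, and Lemma
\ref{special} forces $U=U_0$. In the same way $V$ and $W$ are determined
by $(A,B)$ and the flags, so the fiber is a single point.
\end{proof}

\begin{remark}
The proof describes the inverse bijection. It sends $(A,B)$ to the map
(\ref{curve}) through the three $k$-planes of the form $A+(B\cap F_j)$,
$A+(B\cap G_{j'})$, and $A+(B\cap H_{j''})$.
\end{remark}

The Gromov-Witten invariant $\langle\s_\la,\s_\mu,\s_\nu\rangle_d$ is by
definition the cardinality of $\MM$ for general flags.

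\begin{cor}
\label{cor:a}
If $|\la|+|\mu|+|\nu|=kr+nd$, then
\[
\langle\s_\la,\s_\mu,\s_\nu\rangle_d=
\int_{Y_d}[X^{(d)}_\la]\cdot[X^{(d)}_\mu]\cdot[X^{(d)}_\nu].
\]
\end{cor}

\begin{proof}
We may assume that $Y_d\neq\emptyset$. The $k$-planes between $A$ and $B$
form a variety of dimension $\delta=d^2$. Thus
$\codim X_\la^{(d)}\geq|\la|-\delta$, and the parameter count above gives
$\dim Y_d=N-3\delta$. So the three codimensions add up to at least
$\dim Y_d$. General translates of subvarieties of a complex homogeneous
space meet properly and generically transversally \cite{K}. The integral
therefore equals $\#\II$, which is $\#\MM$.
\end{proof}

\section{The Lagrangian Grassmannian $LG(n,2n)$}
\label{lg}

\subsection{Preliminaries}

The next statement serves in this section and the following one. We keep
the symbols $T_e$ and $T_e^\circ$ for the subsets of $G(k,E)^3$ defined
above.

\begin{prop}
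\label{isotropic}
Let $E=\C^{2k}$ carry a non-degenerate symmetric or skew-symmetric form
$\langle\ ,\ \rangle$.

{\rm(a)} If $(U,V,W)\in T_e^\circ$ is a triple of isotropic subspaces,
then every value of the degree $e$ map given by Proposition \ref{3pts} is
isotropic.

{\rm(b)} If $A$ and $F$ are isotropic, then $A+(A^\perp\cap F)$ is
isotropic of dimension at least $\dim F$.
\end{prop}

\begin{proof}
(a) In (\ref{curve}), the space $A$ is orthogonal to $U+W$, and
\[
\langle su_i+tw_i,\,su_j+tw_j\rangle=st\,\langle u_i+w_i,\,u_j+w_j\rangle=0.
\]
(b) Isotropy is clear. Since $A\cap F$ is orthogonal to $F$, the space
$A^\perp\cap F$ has codimension at most $\dim A-\dim(A\cap F)$ in $F$. It
meets $A$ in $A\cap F$, and the bound follows.
\end{proof}

Now let $E=\C^{2n}$ be symplectic, and let $X=LG(n,2n)\subset G(n,E)$ be
the variety of Lagrangian subspaces, of dimension $n(n+1)/2$. Write $\D_n$
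for the set of strict partitions with all parts at most $n$. An isotropic
flag $F_1\subset\dots\subset F_n$ and a partition $\la\in\D_n$ determine
\begin{equation}
\label{schub}
X_\la(F_\bull)=\{\,V\in X\mid\dim(V\cap F_{n+1-\la_i})\geq i
\text{ for } 1\leq i\leq\ell(\la)\,\}.
\end{equation}
This variety is again irreducible of codimension $|\la|$, and the numbers
$\dim(V\cap F_i)$ are constant on its open cell. Its class is denoted
$\s_\la$. Degrees are measured by $\s_1$, which is the restriction of the
Pl\"ucker hyperplane class \cite[\S6]{P}. A map to $X$ thus has the same
degree in $G(n,E)$.

\subsection{Main result for $LG(n,2n)$}

Let $Y_d=IG(n-d,2n)$ be the variety of isotropic $(n-d)$-planes, and let
$X_\la^{(d)}(F_\bull)$ consist of those $A\in Y_d$ which lie in some
$V\in X_\la(F_\bull)$. Define $\Omega$, $\MM$, and $\II$ as before.

\begin{thm}[\cite{BKT}]
\label{thm:c}
Suppose that $\la,\mu,\nu\in\D_n$ have total weight $N=n(n+1)/2+(n+1)d$
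and that the three isotropic flags are general. Then $f\mapsto\Ker(f)$ is
a bijection from $\MM$ onto $\II$.
\end{thm}

\begin{proof}
Since $N\leq3\dim X$, we have $d\leq n$. Put $T=T_d\cap X^3$ and
$T^\circ=T_d^\circ\cap X^3$. A member of $X$ contains $A$ if and only if
it lies in $A^\perp$. So the points of $T$ are obtained by choosing
$U\in X$, a subspace $A\subset U$ of codimension $d$, and two Lagrangian
subspaces of $A^\perp/A$. These choices form an irreducible variety of
dimension
\[
n(n+1)/2+d(n-d)+d(d+1)=N.
\]
For a symplectic basis $u_i,w_i$ of $A^\perp/A$, the spans of the $u_i$,
of the $u_i+w_i$, and of the $w_i$ give a point of $T^\circ$. Hence
(\ref{dims}) holds.

The rest of the proof of Theorem \ref{thm:a} now applies with $B=A^\perp$
and the group $Sp(E)^3$, provided that the map (\ref{curve}) and the plane
$U_0$ lie in $X$. The map does by Proposition \ref{isotropic}(a). By
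Proposition \ref{isotropic}(b), $U_0=A+(A^\perp\cap F_n)$ is Lagrangian,
and Lemma \ref{special} applies to it with $j=n$, for any complete flag
extending $F_\bull$.
\end{proof}

The proof of Corollary \ref{cor:a}, with $\delta=d(d+1)/2$, gives the
numerical form.

\begin{cor}
For $\la,\mu,\nu$, and $d$ as in Theorem \ref{thm:c},
\[
\langle\s_\la,\s_\mu,\s_\nu\rangle_d=
\int_{IG(n-d,2n)}[X^{(d)}_\la]\cdot[X^{(d)}_\mu]\cdot[X^{(d)}_\nu].
\]
\end{cor}

\section{The orthogonal Grassmannian $OG(n+1,2n+2)$}
\label{og}

\subsection{Preliminaries}

Let $E=\C^{2n+2}$, $n\geq1$, carry a non-degenerate symmetric form. Its
isotropic $(n+1)$-planes form two irreducible families of dimension
$n(n+1)/2$. Two such planes are in the same family exactly when their
intersection has even codimension in each, and an isotropic $n$-plane lies
in exactly one member of each family. Let $X=OG(n+1,2n+2)$ be one of the
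families. It is isomorphic to $OG(n,2n+1)$, so type $B$ is included.

The Schubert varieties are given by (\ref{schub}) and have the properties
stated there; their classes are denoted $\tau_\la$. Degrees are measured
by $\tau_1$, and the Pl\"ucker hyperplane class restricts to $2\tau_1$
\cite[\S6]{P}. A map of degree $d$ to $X$ thus has degree $2d$ in
$G(n+1,E)$.

The plane of Lemma \ref{special} may belong to the wrong family, so we
adjust it.

\begin{lemma}
\label{special:d}
Let $A$ be isotropic of dimension at most $n$. There is a plane $U_0\in X$
containing $A$ such that every other $U\in X$ containing $A$ satisfies
$\dim(U\cap F_i)\leq\dim(U_0\cap F_i)$ for all $i\leq n$, with strict
inequality for some $i$.
\end{lemma}

\begin{proof}
The isotropic spaces $M_i=A+(A^\perp\cap F_i)$ start at $M_0=A$ and grow
by at most one dimension at a time. By Proposition \ref{isotropic}(b),
some $M_j$ with $j\leq n$ has dimension $n$. Let $U_0$ be the unique
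member of $X$ containing $M_j$.

A member of $X$ containing $A$ meets $F_i$ in a subspace of
$A^\perp\cap F_i$, and in all of it exactly when it contains $M_i$. This
proves the inequality when $M_i\subset U_0$, and shows that it is strict
for $i=j$. If $M_i\not\subset U_0$, then $M_i$ is the $(n+1)$-plane of the
other family through $M_j$. In that case $U\cap F_i$ is a proper subspace
of $A^\perp\cap F_i$, while $U_0\cap F_i$ has codimension at most one in
it, because $U_0$ contains the hyperplane $M_j$ of $M_i$.
\end{proof}

\subsection{Main result for $OG(n+1,2n+2)$}

Let $Y_d=OG(n+1-2d,2n+2)$ be the variety of isotropic $(n+1-2d)$-planes,
with $Y_0=X$. Define $X_\la^{(d)}(F_\bull)$, $\Omega$, $\MM$, and $\II$ as
in Section \ref{lg}.

\begin{thm}[\cite{BKT}]
\label{thm:d}
Suppose that $\la,\mu,\nu\in\D_n$ have total weight $N=n(n+1)/2+2nd$ and
that the three isotropic flags are general. Then $f\mapsto\Ker(f)$ is a
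bijection from $\MM$ onto $\II$.
\end{thm}

\begin{proof}
Since $N\leq3\dim X$, we have $2d\leq n+1$. Put $T=T_{2d}\cap X^3$ and
$T^\circ=T_{2d}^\circ\cap X^3$. The points of $T$ are obtained by choosing
$U\in X$, a subspace $A\subset U$ of codimension $2d$, and two maximal
isotropic subspaces of $A^\perp/A$ in the family of $U/A$. These choices
form an irreducible variety of dimension
\[
n(n+1)/2+2d(n+1-2d)+2d(2d-1)=N.
\]
To get a point of $T^\circ$, let $W/A$ be an isotropic complement of $U/A$
in $A^\perp/A$, and let $V/A$ be the graph, in dual bases, of an
invertible skew-symmetric matrix of size $2d$. Both $V$ and $W$ lie in
$X$, since they meet $U$ in codimension $2d$. Hence (\ref{dims}) holds.

We use Propositions \ref{bounds} and \ref{3pts} in degree $2d$. The map
attached to a point of $T^\circ$ has isotropic values by Proposition
\ref{isotropic}(a), and it stays in $X$ because $\bP^1$ is connected. The
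rest of the proof of Theorem \ref{thm:a} now applies with $B=A^\perp$, the
group $SO(E)^3$, and Lemma \ref{special:d} in place of Lemma
\ref{special}.
\end{proof}

Taking $\delta=d(2d-1)$ in the proof of Corollary \ref{cor:a}, we obtain
the last identity.

\begin{cor}
For $\la,\mu,\nu$, and $d$ as in Theorem \ref{thm:d},
\[
\langle\tau_\la,\tau_\mu,\tau_\nu\rangle_d=
\int_{OG(n+1-2d,2n+2)}[X^{(d)}_\la]\cdot[X^{(d)}_\mu]\cdot[X^{(d)}_\nu].
\]
\end{cor}

\begin{thebibliography}{BCMP}

\bibitem[B]{B} A.~S.~Buch, \emph{Quantum cohomology of Grassmannians},
Compositio Math. \textbf{137} (2003), 227--235.

\bibitem[BCMP]{BCMP} A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea, and
N.~Perrin, \emph{Positivity of minuscule quantum $K$-theory},
arXiv:2205.08630.

\bibitem[BKT]{BKT} A.~S.~Buch, A.~Kresch, and H.~Tamvakis,
\emph{Gromov-Witten invariants on Grassmannians}, J. Amer. Math. Soc.
\textbf{16} (2003), 901--915.

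\bibitem[BM]{BM} A.~S.~Buch and L.~C.~Mihalcea, \emph{Quantum $K$-theory
of Grassmannians}, Duke Math. J. \textbf{156} (2011), 501--538.

\bibitem[CMP]{CMP} P.-E.~Chaput, L.~Manivel, and N.~Perrin, \emph{Quantum
cohomology of minuscule homogeneous spaces}, Transform. Groups \textbf{13}
(2008), 47--89.

\bibitem[F]{F} W.~Fulton, \emph{Young tableaux}, London Math. Soc. Student
Texts \textbf{35}, Cambridge Univ. Press, 1997.

\bibitem[K]{K} S.~L.~Kleiman, \emph{The transversality of a general
translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[P]{P} P.~Pragacz, \emph{Algebro-geometric applications of Schur
$S$- and $Q$-polynomials}, Topics in invariant theory, Lecture Notes in
Math. \textbf{1478}, Springer, 1991, 130--191.

\bibitem[T]{T} H.~Tamvakis, \emph{Gromov-Witten invariants and quantum
cohomology of Grassmannians}, arXiv:math/0306415.

\end{thebibliography}

\end{document}
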